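# Exact Costs of Nondeterministic Simulations between Queues, Stacks, and Tapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nondeterministic machines with a one-way input, one queue and one work tape are incomparable in linear time. Li, Longpré, and Vitányi proved lower bounds of about $n^{4/3}$ for simulating either device by the other, and left the true costs open. We show that both simulations cost $\Theta(n^{3/2})$, with no logarithmic factors. The same bound holds for simulating a stack by a queue: one queue accepts every context-free language in time $O(n^{3/2})$, and marked palindromes require that much time. Simulating two queues or two tapes by one queue costs $\Theta(n^2)$.

**Key words.** one-tape Turing machine, queue machine, pushdown store, crossing sequence, nondeterministic simulation, lower bound

## 1 Prologue

One of the oldest questions in complexity theory is how much time is lost when one kind of storage replaces another. A single tape, or a single queue, can imitate any fixed collection of tapes, queues, and stacks with a quadratic slowdown. Whether this slowdown is necessary depends on the devices involved and on whether the simulating machine is nondeterministic.

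The classical tool here is the *crossing sequence* of Hennie [Hen65], the list of states in which the head passes a given tape boundary. Tadaki, Yamakami, and Lin [TYL10] applied it systematically to one-tape machines of many types. They summarize a computation by what crosses a boundary, count the possible summaries, and exchange parts of computations whose summaries agree. Their machines receive the input on the work tape. We apply the same method to machines with a separate one-way input, and to queues as well as tapes.

The comparison of these machines was taken up in the 1980s. Maass [Maa85] and Li and Vitányi [LV88] proved quadratic lower bounds for deterministic simulations on one work tape. Nondeterminism turned out to help. Using planar separators, Li [Li88] simulated a queue on a nondeterministic tape in time $O(n^{3/2}\sqrt{\log n})$. The lower bound of [LV88] for this task has exponent only $4/3$.

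Li, Longpré, and Vitányi [LLV92] studied the opposite direction. For simulating a stack by a queue, they again obtained a lower bound with exponent $4/3$. Petersen and Robson [PR06] later found an $O(n^{3/2})$ simulation of deterministic *one-turn* pushdown stores. They also gave a linear-time nondeterministic simulation of one-tape machines that have no separate input. For a general stack or tape with a one-way input, we know of no earlier subquadratic simulation.

To our knowledge, the following are the best earlier bounds for nondeterministic simulation of a linear-time machine. We close all three gaps.

| Simulation | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| queue by tape | $\Omega(n^{4/3}/\log^{2/3}n)$ [LV88] | $O(n^{3/2}\sqrt{\log n})$ [Li88] | $\Theta(n^{3/2})$ |
| stack or tape by queue | $\Omega(n^{4/3}/\log n)$ [LLV92] | $O(n^2)$ | $\Theta(n^{3/2})$ |
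| two queues or two tapes by queue | $\Omega(n^2/(\log^2 n\log\log n))$ [LLV92] | $O(n^2)$ | $\Theta(n^2)$ |

The lower bound for tapes rests on a new witness language. A short word is repeated many times, which forces the machine to handle it inside a small window. Its bits then reappear between long blocks that must be remembered, and the blocks do not fit in the window.

The lower bounds for queues use crossing sequences of whole families of cuts. One count covers the whole family. This spreads the cost of describing the queue contents over all the cuts, and it removes the logarithmic cost of recording input positions.

The upper bounds are direct constructions that use neither pointers nor separator theorems.

## 2 Machine Models and Running Time

We write $x^R$ for the reversal of a string $x$, and $[n]$ for $\{1,\dots,n\}$. Logarithms have base two.

A machine has a finite set of states, a one-way input, and some storage. It is nondeterministic unless stated otherwise. In one *step* it applies a transition, which consumes the next input symbol or no symbol, operates on the storage, and changes the state. A *path* is a finite sequence of steps from the initial configuration. If a path ends in an accepting state, it *accepts* the word it has consumed. We may assume that the initial state is not accepting.

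A *tape machine* has one two-way infinite work tape, initially blank. A step reads and rewrites the scanned cell and moves the head by at most one cell. A *stack machine* has one pushdown store. A tape machine can simulate it with constant slowdown.

A *queue machine* has one initially empty queue. A step enqueues one symbol, dequeues one symbol, or leaves the queue alone. A transition that dequeues $\sigma$ applies only when $\sigma$ is at the front.

The usual variants of these definitions change running times by at most a constant factor and an additive linear term. The scanned input symbol and the front queue symbol can be held in the finite control, and the end of the input can be guessed. To test a queue for emptiness, keep one marker in it and re-enqueue the marker whenever it comes out. The queue is otherwise empty exactly when the marker comes out twice in a row.

A path of a queue machine is *clean* if it ends with an empty queue. We give every queue machine an extra accepting state, reachable from each accepting state, in which it may dequeue anything. The language is unchanged, and an accepting path of length $t$ extends to a clean one of length at most $2t+1$.

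Let $\mathrm{Time}_M(n)$ be the least $t$ such that every word of length at most $n$ accepted by $M$ has an accepting path of at most $t$ steps. This is the weak definition of running time discussed in [TYL10]. Our lower bounds therefore also hold when all paths are counted.

We say that simulating storage $A$ by storage $B$ *costs* $\Theta(t^\alpha)$ if both of the following hold.

1. For every $A$-machine $M$, some $B$-machine $N$ accepts the same language, and whenever $M$ accepts a word in $t$ steps, $N$ accepts it in $O(t^\alpha)$ steps.
2. Some language is accepted by a deterministic $A$-machine in linear time, while every $B$-machine $N$ accepting it has $\mathrm{Time}_N(n)=\Omega(n^\alpha)$.

We use one numerical estimate. Fix $C$, let $0<\delta\le 1/2$, and let $n$ be large in terms of $\delta$. If $a\le Cn$ and $b\le 2\delta n$, then

$$\log\binom{a+b}{b}=O\bigl(\delta\log(1/\delta)\,n\bigr), \tag{1}$$

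where the implied constant depends only on $C$. This follows from $\binom{a+b}{b}\le (e(a+b)/b)^b$ and the monotonicity of the left side in $a$ and $b$.

## 3 Simulating a Queue on a Tape

We begin with the gap left by [Li88] and [LV88].

**Theorem 3.1.** *Simulating one queue by one tape costs $\Theta(t^{3/2})$.*

Call $0,1$ *bits* and $a,b$ *letters*. The language $Spread$ consists of all words

$$(y\#)^k\diamond w\diamond v\,\diamond$$

in which $k\ge1$, $y$ is a nonempty string of bits, $v$ is a string of letters, and $w$ is a shuffle of $y$ and $v$.

A deterministic queue machine accepts $Spread$ in linear time. It stores the first $y\#$ and checks each further copy while rotating the queue once. While reading $w$, it compares each bit with a dequeued symbol and enqueues each letter. At the second $\diamond$ it must dequeue $\#$, which it enqueues again. The queue now holds the letters of $w$ followed by $\#$, and the machine compares this with the rest of the input.

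Theorem 3.1 thus follows from two lemmas.

**Lemma 3.2.** *Every tape machine $M$ that accepts $Spread$ has $\mathrm{Time}_M(n)=\Omega(n^{3/2})$.*

**Lemma 3.3.** *For every queue machine $M$ there is an equivalent tape machine that accepts in $O(t^{3/2})$ steps every word that $M$ accepts in $t$ steps.*

### 3.1 The Lower Bound

Let $J$ be a finite interval of tape cells. A *crossing* is a step that moves the head into or out of $J$. Breaking a path after each of its $c$ crossings gives $c+1$ *pieces*, of which the last may be empty. A piece, and each step in it, is *inner* if the piece starts with the head in $J$, and *outer* otherwise.

The *crossing sequence* for $J$ lists, for each crossing, the end of $J$ that is crossed and the state that is entered. It does not record input positions.

The following form of Hennie's principle is proved in the Appendix.

**Lemma 3.4.** *Let paths $\rho,\rho'$ have the same crossing sequence for $J$. Taking the inner pieces from $\rho$ and the outer pieces from $\rho'$, in order, yields a path. At its end, the cells of $J$ are as after $\rho$ and the other cells are as after $\rho'$. The state and head position are those at the end of the path that supplies the last piece.*

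The third phase of the next proof is a version of the jamming argument of [LV88].

**Proof of Lemma 3.2.** Let $M$ have $q$ states and tape alphabet $\Gamma$. Let $\delta\le1/8$ be a sufficiently small positive constant depending on $M$, and let $m$ be large. For $y\in\{0,1\}^m$ and $B=B_1\cdots B_m$ with each $B_i\in\{a,b\}^m$, put

$$W(y,B)=(y\#)^m\diamond y_1B_1\,y_2B_2\cdots y_mB_m\diamond B\,\diamond .$$

These words belong to $Spread$ and have length $3m^2+2m+3$. It suffices to refute the assumption that each has an accepting path $\rho(y,B)$ of at most $T=\delta^2m^3$ steps. We call the bits between the first two $\diamond$'s the *middle bits*.

1\) *Choosing a window.* Consider one path $\rho(y,B)$. The $m$ copies of $y\#$ are consumed during disjoint time intervals. Some copy is therefore consumed within $T/m=\delta^2m^2$ steps. These steps scan an interval $I$ of at most $\delta^2m^2$ cells.

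Let $k=\lceil\delta m^2\rceil$. Among the left boundary of $I$ and the $k-1$ boundaries to its left, choose one that is crossed at most $T/k$ times. Do the same on the right, and let $J$ be the interval between the two chosen boundaries. Then

$$|J|\le 3\delta m^2,\qquad c\le 2T/k\le 2\delta m,$$

where $c$ is the number of crossings. One whole copy of $y\#$ is consumed within a single inner piece. The interval $J$ depends on $(y,B)$, but it has only $m^{O(1)}$ possible values.

2\) *For some $y$, most middle bits are consumed inside the window.* The *first signature* of $(y,B)$ consists of:

- $J$ and its crossing sequence;
- the number of $\diamond$'s consumed by each piece;
- the number of middle bits consumed by each piece.

The number of first signatures is at most

$$m^{O(1)}\,(2q)^{2\delta m}\binom{m+\lfloor2\delta m\rfloor}{\lfloor2\delta m\rfloor}\le 2^{m/4},$$

by (1). The signature determines the set $E$ of indices $i$ for which the middle bit $y_i$ is consumed by an outer step.

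Suppose $(y,B)$ and $(y',B')$ have the same first signature. Combine the inner pieces of $\rho(y,B)$ with the outer pieces of $\rho(y',B')$. By Lemma 3.4 the result is an accepting path, so the word $X$ that it consumes lies in $Spread$.

Each piece is preceded by the same number of $\diamond$'s, and by the same number of middle bits, in all three paths. Hence the middle bits of $X$ form a string $z$ of length $m$, with $z_i=y'_i$ for $i\in E$ and $z_i=y_i$ otherwise. Since $X\in Spread$, the maximal run of bits preceding any $\#$ in $X$ equals $z$. But $X$ contains the factor $y\#$, and $|y|=m$. So $z=y$, and therefore $y_i=y'_i$ for all $i\in E$.

Thus the first signature and the bits of $y$ outside $E$ determine $y$. At most $2^{m/4}\cdot2^{m/2}<2^m$ strings $y$ occur in a pair $(y,B)$ with $|E|\ge m/2$. Fix a string $y$ that occurs in no such pair.

3\) *The blocks do not fit in the window.* For every $B$, more than $m/2$ middle bits are now consumed by inner steps. At most $c$ of the factors $y_iB_i$ are divided between pieces. So at least $m/2-2\delta m\ge m/4$ of these factors are consumed entirely by inner steps.

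Let $\pi(B)$ be the prefix of $\rho(y,B)$ that ends with the consumption of the second $\diamond$. Its outer steps consume at most $3m^2/4$ letters. The *second signature* of $B$ consists of:

- $J$ and the crossing sequence of $\pi(B)$;
- the number of input symbols consumed by each piece of $\pi(B)$;
- the state, the head position, and the contents of $J$ at the end of $\pi(B)$;
- the string of letters consumed by the outer steps of $\pi(B)$.

The number of second signatures is at most

$$m^{O(m)}\,|\Gamma|^{3\delta m^2}\,2^{3m^2/4}<2^{m^2}.$$

Hence two different strings $B,B'$ have the same one.

Combine the inner pieces of $\pi(B)$ with the outer pieces of $\pi(B')$. Corresponding outer pieces consume the same input positions and the same symbols, so the new path consumes the same word as $\pi(B)$. By Lemma 3.4 it ends in the same configuration as $\pi(B')$. Continuing with the rest of $\rho(y,B')$, we obtain an accepting path for

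$$(y\#)^m\diamond y_1B_1\cdots y_mB_m\diamond B'\,\diamond .$$

This word is not in $Spread$, a contradiction. ∎

### 3.2 The Upper Bound

We first divide a queue computation into parts. This division is also used in Sections 4 and 5.

Consider a clean path of length $t$. Let $\mathrm{in}(\tau)$ and $\mathrm{out}(\tau)$ be the numbers of enqueue and dequeue operations in its first $\tau$ steps. Put $s_0=0$. As long as $s_i<t$, let $s_{i+1}$ be the least $\tau>s_i$ with $\mathrm{out}(\tau)\ge\mathrm{in}(s_i)$. It exists because the path is clean. Moreover,

$$\mathrm{out}(s_{i+1})=\mathrm{in}(s_i). \tag{2}$$

If the queue is nonempty at time $s_i$, this holds because $\mathrm{out}$ grows in unit steps. Otherwise it holds because the next step cannot dequeue.

The times $s_i$ are the *seams*, and steps $s_i+1,\dots,s_{i+1}$ form *round* $i$. Let $u_i$ be the queue contents at time $s_i$. Round $i$ dequeues exactly $u_i$ and enqueues exactly $u_{i+1}$.

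Given a *threshold* $h>0$, call a seam $s_i$ *low* if $|u_i|\le h$. The first and last seams are low. An *episode* consists of the steps between two consecutive low seams. Every round of an episode except the first has more than $h$ steps. Hence an episode with $\ell$ steps and $r$ rounds satisfies

$$r\le 1+\ell/h. \tag{3}$$

When we discuss a single episode, we renumber its seams as $s_0<\dots<s_r$ and its queue contents as $u_0,\dots,u_r$.

**Proof of Lemma 3.3.** The tape machine $N$ keeps the state of $M$ in its control and accepts when that state is accepting. Its tape has a region between two endmarkers. Each cell of the region is empty or holds a queue symbol. When the head is on the left endmarker, the nonempty cells, read from left to right, spell the queue of $M$. From there $N$ may perform either of two actions.

1\) *A sweep.* The head enters the region, and $N$ repeatedly chooses among these moves:

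- apply a transition of $M$ that leaves the queue alone, without moving;
- on a cell holding $\sigma$, apply a transition that dequeues $\sigma$, empty the cell, and move right;
- on an empty cell, apply a transition that enqueues some $\sigma$, write $\sigma$, and move right;
- on an empty cell, simply move right.

Input is consumed as the transitions prescribe. On the right endmarker, $N$ may make moves of the first kind and then return to the left endmarker.

2\) *An adjustment.* The machine carries one symbol left or right through empty cells. Alternatively, it moves the right endmarker to the right, or to the left through empty cells. It then returns to the left endmarker.

During a sweep, the queue of $M$ consists of the symbols at or to the right of the head, followed by the symbols to the left of the head. Every move preserves this invariant, and adjustments preserve the order of symbols. So $N$ accepts only words that $M$ accepts.

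Now take a clean accepting path of $M$ of length $t$, and divide it into episodes with threshold $h=\sqrt t$. Consider an episode with $\ell$ steps and $r$ rounds. Call each occurrence of a symbol in $u_0,\dots,u_r$ an *item*. Every item is either dequeued in round $0$ or enqueued during the episode, so there are at most $\ell$ items.

The operations of round $i$ define a linear order $<_i$ on the items of $u_i$ and $u_{i+1}$. On each of these two strings it is the queue order. We claim that one linear order on all items extends every $<_i$.

Start with $u_0$ in queue order. Suppose the items of $u_0,\dots,u_i$ have been ordered. Insert the items of $u_{i+1}$ in increasing order, each immediately after its $<_i$-predecessor, or at the very beginning if it has none. This preserves the old order and induces $<_i$ on the items of $u_i$ and $u_{i+1}$. The claim follows by induction.

Use a region with one cell per item, arranged in this order. Suppose the items of $u_i$ occupy their cells and all other cells are empty. A single sweep then meets the cells of $u_i$ and $u_{i+1}$ in the order in which round $i$ operates on them. It simulates that round and leaves the items of $u_{i+1}$ in their cells. By (3), all the sweeps of the episode take $O((1+\ell/h)\ell)=O(\ell\sqrt t)$ steps.

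Between consecutive episodes, of lengths $\ell$ and $\ell'$, the queue holds at most $h$ symbols. The machine packs them to the left, leftmost first, and resets the right endmarker. It then moves them to their new cells, rightmost first. This takes at most $2h+1$ adjustments and $O(h(\ell+\ell'))$ steps. Setting up the first region takes $O(t)$ steps.

Summing over all episodes gives $O(t^{3/2})$. ∎

## 4 Simulating a Stack or a Tape on a Queue

We turn to the direction studied in [LLV92] and [PR06].

**Theorem 4.1.** *Simulating one stack by one queue costs $\Theta(t^{3/2})$. So does simulating one tape by one queue.*

The language $Pal=\{x\#x^R\mid x\in\{0,1\}^*\}$ is accepted in linear time by a deterministic one-turn stack machine. Since a tape can simulate a stack, the theorem follows from the next two lemmas.

**Lemma 4.2.** *Every queue machine $M$ that accepts $Pal$ has $\mathrm{Time}_M(n)=\Omega(n^{3/2})$.*

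**Lemma 4.3.** *For every tape machine $M$ there is an equivalent queue machine that accepts in $O(t^{3/2})$ steps every word that $M$ accepts in $t$ steps.*

By the Greibach normal form [Gre65], every context-free language is accepted by a nondeterministic stack machine in linear time. We obtain the following consequence.

**Corollary 4.4.** *Every context-free language is accepted by a queue machine in time $O(n^{3/2})$, and this bound is optimal. The deterministic $O(n^{3/2})$ simulation of one-turn pushdown stores in [PR06] is also optimal.*

### 4.1 Crossing Sequences of Queue Computations

Following a boundary between queue symbols through successive rounds is an idea of [LLV92]. We need a version that treats many boundaries together.

Fix an episode with seams $s_0<\dots<s_r$. A *cut* is a tuple $c=(c_0,\dots,c_{r-1})$ of times such that

$$s_i\le c_i\le s_{i+1}\quad(0\le i<r),\qquad \mathrm{out}(c_{i+1})=\mathrm{in}(c_i)\quad(0\le i<r-1).$$

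The steps of round $i$ up to time $c_i$ are *left* of the cut, and the others are *right* of it. By (2), the symbols enqueued on one side in a round are exactly those dequeued on the same side in the next round. A family of cuts $c^1,\dots,c^k$ is *ordered* if $c^1_i\le\dots\le c^k_i$ for every $i$.

**Lemma 4.5.**

1. *For every $i<r$ and every time $\tau$ with $s_i\le\tau\le s_{i+1}$, some cut has $c_i=\tau$.*
2. *Given $k$ cuts, sorting their $i$th coordinates separately for each $i$ produces an ordered family of $k$ cuts.*

**Proof.** Suppose $c_i$ has been chosen. If $i<r-1$, then (2) shows that $\mathrm{in}(c_i)$ lies between $\mathrm{out}(s_{i+1})$ and $\mathrm{out}(s_{i+2})$. Since $\mathrm{out}$ grows in unit steps, a suitable $c_{i+1}$ exists. If $i>0$, then $\mathrm{out}(c_i)$ lies between $\mathrm{in}(s_{i-1})$ and $\mathrm{in}(s_i)$, so a suitable $c_{i-1}$ exists. This proves the first assertion.

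For the second, the values $\mathrm{in}(c_i)$ and the values $\mathrm{out}(c_{i+1})$ of the given cuts form the same multiset. Both functions are nondecreasing. They therefore map the $j$th smallest coordinate to the $j$th smallest member of this multiset. ∎

The *crossing data* of a cut consist of:

- the number $r$ and the strings $u_0$ and $u_r$;
- the states at all the times $s_i$ and $c_i$;
- the number of symbols dequeued left of the cut in the first round;
- the number of symbols enqueued left of the cut in the last round.

The next lemma is also proved in the Appendix.

**Lemma 4.6.** *Let $\rho,\rho'$ be clean accepting paths, each with a chosen episode and cut, and suppose their crossing data agree. In each round of the chosen episode of $\rho$, replace the steps right of the cut by the corresponding steps of $\rho'$. The result is an accepting path.*

An episode and an ordered family of $k$ cuts divide a path into $k+3$ *zones*. Two zones are the parts *before* and *after* the episode. The others are the *lanes* $0,\dots,k$, where lane $j$ consists of the steps of the episode that are right of exactly $j$ cuts. An input position belongs to the zone of the step that consumes it.

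A *pattern* of order $n$ for a language $L$ consists of words $W(x)\in L$, one for each $x\in\{0,1\}^n$ and all of the same length, together with a set of positions for each $i\in[n]$. We call these positions the *copies* of $i$. We require the following property:

> Form a word by taking each position from either $W(x)$ or $W(x')$. If this word belongs to $L$, and it takes one copy of $i$ from $W(x)$ and another from $W(x')$, then $x_i=x'_i$.

Given a division of a path on $W(x)$ into zones, an index $i$ is *split* if its copies lie in at least two zones.

**Lemma 4.7.** *Let a queue machine $M$ accept $L$, and let $C,\gamma>0$. The following holds for every sufficiently small $\delta>0$ and all sufficiently large $n$.*

*Take a pattern of order $n$ for $L$ whose words have length at most $Cn$. For each $x$, choose a clean accepting path on $W(x)$, an episode for the threshold $\delta n$, and an ordered family of cuts. Suppose the number $r$ of rounds and the number $k$ of cuts always satisfy*

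$$k\le\sqrt n,\qquad (k+1)r\le\delta n.$$

*Then, for some $x$, fewer than $\gamma n$ indices are split.*

**Proof.** List the seams and the coordinates of the cuts in the order

$$s_0\le c^1_0\le\dots\le c^k_0\le s_1\le c^1_1\le\dots\le s_r .$$

This list has $K=(k+1)r+1\le2\delta n$ entries. The *signature* of $x$ consists of $r$, $k$, the crossing data of all the cuts, the state at each listed time, and the number of input symbols consumed by each listed time.

Let $M$ have $q$ states and queue alphabet $\Gamma$. The strings $u_0,u_r$ are common to all cuts and have length at most $\delta n$. The input counts form a single nondecreasing sequence. So the number of signatures is at most

$$n^{O(1)}\,(|\Gamma|+1)^{2\delta n}\,(n+1)^{2\sqrt n}\,q^{2\delta n}\binom{\lfloor Cn\rfloor+\lfloor2\delta n\rfloor}{\lfloor2\delta n\rfloor}\le2^{\gamma n/2},$$

by (1). The signature determines the zone of every input position, and hence the set of split indices.

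Let $x,x'$ have the same signature, with paths $\rho,\rho'$. We obtain an accepting path if, in $\rho$, we replace any one of the following by its counterpart in $\rho'$:

- the part before the episode;
- the part after the episode;
- the steps right of a given cut.

The first two replacements are valid because the states and queue contents agree at $s_0$ and $s_r$. The third is Lemma 4.6.

The input counts agree, so each new path consumes a word that takes every position from $W(x)$ or $W(x')$. Any two different zones are separated by one of these replacements. The pattern property therefore gives $x_i=x'_i$ for every split index $i$.

Thus at most $2^{\gamma n/2}\cdot2^{n-\gamma n}<2^n$ strings $x$ have $\gamma n$ or more split indices. ∎

### 4.2 The Lower Bound

**Proof of Lemma 4.2.** Use the pattern $W(x)=x\#x^R$. The first copy of $i$ is position $i$, and the second is position $2n+2-i$. Take $\delta\le1/2$ as in Lemma 4.7, with $C=3$ and $\gamma=1/3$.

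Suppose that every $W(x)$ has a clean accepting path of at most $\delta^2n^{3/2}$ steps. For each $x$, choose the episode, for the threshold $\delta n$, in which $\#$ is consumed. By (3), it has $r\le1+\delta\sqrt n$ rounds.

First copies are consumed before $\#$ and second copies after it. So an index with a copy outside the episode is split, whatever cuts we choose.

Group the remaining indices according to the pair of rounds in which their two copies are consumed. As $i$ increases, both rounds move monotonically toward the round that consumes $\#$. There are therefore at most $r$ groups, and each is an interval of indices.

In a group of size $g$, take the time at which the first copy of its $\lceil g/2\rceil$th index is consumed. By Lemma 4.5, choose a cut through this time in that round. Sort the resulting $k\le r$ cuts. Each chosen time remains a coordinate of some cut in the same round.

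Let $i<j$ be unsplit indices in one group. Their first copies occur in increasing order within one round, so the lane of $i$ is at most the lane of $j$. Their second copies occur in the opposite order within one round, which gives the reverse inequality. Hence all unsplit indices of a group lie in the same lane.

A cut separates the first copies of the two halves of the group. So the group has at most $(g+1)/2$ unsplit indices. In total, at least $(n-r)/2\ge n/3$ indices are split.

For large $n$ we have $k\le\sqrt n$ and $(k+1)r\le(r+1)r\le2\delta^2n\le\delta n$. Since the construction works for every $x$, it contradicts Lemma 4.7. ∎

### 4.3 The Upper Bound

The simulation divides the tape into blocks whose boundaries are seldom crossed, as in Hopcroft and Ullman [HU68]. It first records the history of each block. It then checks all blocks simultaneously, one offset at a time. This alignment of blocks resembles the folding of a tape into tracks in [TYL10].

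**Proof of Lemma 4.3.** The queue of the simulator $N$ holds a list of *segments*, separated by delimiters and followed by an endmarker. A segment is a list of *records*. Each record is a transition of $M$ with a constant number of flags.

In a *pass*, $N$ dequeues the entire list and enqueues a modified copy under finite-state control. A pass takes time linear in the old and new lengths. The machine works in three phases.

1\) It creates a guessed number of empty segments and marks one of them as active.

2\) It guesses a path of $M$, divided into nonempty *visits*. It keeps the current state of $M$ in its control. During a pass, it appends the transitions of one visit to the active segment. It checks that their states match and consumes the input they prescribe. The tape symbols that they claim to read are not yet checked. Every record of the visit except the last is flagged *continued*.

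If the current state is accepting, $N$ may proceed to phase 3. If the last transition moves the head, $N$ may instead begin another visit, as follows.

- After a right move, the last record is flagged *last cell*, and the first record of the next visit is flagged *first cell*. The next segment becomes active.
- After a left move, these two flags are interchanged, and the preceding segment becomes active.

If the required segment does not exist, $N$ gives up. A visit takes a constant number of passes. To move the mark left, $N$ guesses the preceding segment and verifies the guess on reaching the old mark.

3\) It makes a guessed number $w\ge1$ of passes, numbered $0,\dots,w-1$. It decides at the start of each pass whether that pass is the last. In pass $j$ it selects some records that have not yet been selected, and we say that these have *offset* $j$. A record stores only whether it is unselected, was selected in the most recent pass, or was selected earlier. The machine checks four conditions.

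- Every record is eventually selected.
- Records flagged *first cell* have offset $0$, and records flagged *last cell* have offset $w-1$.
- If a *continued* record has head move $\mu\in\{-1,0,1\}$, then the offset of the next record exceeds its own by $\mu$.
- Among the records of one segment with the same offset, the first reads a blank. Each later one reads the symbol written by the one before it.

All four checks need only finite control. For the third, let $e,e'$ be the two adjacent records. If $\mu=0$, they must be selected together. If $\mu=1$, then when $e'$ is selected, $e$ must have been selected in the preceding pass. The case $\mu=-1$ is symmetric. The machine accepts if all checks succeed.

Suppose $N$ accepts. Assign the tape position $wb+j$ to a record with offset $j$ in segment number $b$. The positions of records that are consecutive in time differ by the prescribed head move. Within a visit this is the third condition, and between visits it follows from the second. The fourth condition says that every step reads the correct tape symbol. After translating the initial position to the start cell, the records therefore form an accepting path of $M$ on the same input.

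Conversely, take an accepting path of $M$ with $t$ steps, and let $w=\lceil\sqrt t\rceil$. There are $w$ ways to partition the tape into consecutive blocks of $w$ cells. Each head move crosses a block boundary in exactly one of them. So one partition has at most $t/w$ boundary crossings.

Let $N$ use one segment per visited block of this partition, with the true visits and offsets. Its queue always has length $O(t)$, and it makes $O(t/w+w)$ passes. The total time is $O(t^{3/2})$. ∎

## 5 Simulating Several Queues or Tapes on a Queue

Lemma 4.7 also removes the logarithmic factors from the remaining nondeterministic bound of [LLV92].

**Theorem 5.1.** *Simulating two queues by one queue costs $\Theta(t^2)$. So does simulating two tapes by one queue.*

Galil, Kannan, and Szemerédi [GKS89] connected separators of computation graphs with simulation on one tape. For the relevance of monotone expanders to that problem, see Dvir and Wigderson [DW10]. We transfer this idea to queues, using the following theorem of Bourgain and Yehudayoff.

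**Proposition 5.2** [BY13]. *There are constants $D\in\mathbb N$ and $0<\beta\le1$ with the following property. For every sufficiently large $n$, there are strictly increasing partial maps $f_1,\dots,f_D$ from $[n]$ to $[n]$ such that*

$$|f_1(S)\cup\dots\cup f_D(S)|\ge(1+\beta)|S|$$

*for every $S\subseteq[n]$ with $|S|\le n/2$.*

**Proof of Theorem 5.1.** For the upper bound, keep the contents of both storage devices in the queue, with head marks where needed. Each simulated step takes a constant number of passes over $O(t)$ symbols.

For the lower bound, let $\hat x$ be obtained from a bit string $x$ by replacing $0,1$ with $a,b$. Let $Shuffle$ consist of all words

$$x\#z_1\#\cdots\#z_d\#\qquad(d\ge1)$$

in which every $z_j$ is a shuffle of $x$ and $\hat x$. A deterministic machine accepts this language in linear time by storing $x$ twice and checking bits against one copy and letters against the other. With two queues it re-enqueues each checked symbol. With two tapes it rewinds after each $\#$.

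Let a queue machine accept $Shuffle$. Define a pattern $W(x)=x\#z_1\#\cdots\#z_D\#$ as follows. In $z_j$, the symbol $x_i$ is immediately followed by $\hat x_{f_j(i)}$ whenever $f_j(i)$ is defined. Such a shuffle exists because $f_j$ is strictly increasing, and we fix its arrangement independently of $x$. The copies of $i$ are all the positions that hold $x_i$ or $\hat x_i$. The *first copy* is position $i$.

Put $\gamma=\beta/(8(D+1))$, and take $\delta\le\beta/8$ as in Lemma 4.7, with $C=3D+2$. Suppose every $W(x)$ has a clean accepting path of at most $\delta^2n^2/4$ steps. Choose the episode, for the threshold $\delta n$, in which the first $\#$ is consumed. By (3), its number $r$ of rounds satisfies $2r\le\delta n$ for large $n$. We find a single cut for which at least $\gamma n$ indices are split. This will contradict Lemma 4.7.

If at least $n/2$ first copies are consumed before the episode, then all the corresponding indices are split, and any cut will do.

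Otherwise, take a cut through every time in every round, and sort these cuts by Lemma 4.5. The first cut has no steps to its left, and the last has no steps to its right. Consecutive cuts differ by at most one step in each round. The number of first copies left of the cut therefore rises from $0$ to more than $n/2$, in increments of at most $r$. Choose a cut for which the set $S$ of indices whose first copies are left of it satisfies

$$n/4\le|S|\le n/4+r\le n/2.$$

With this one cut, the steps to its left form lane $0$.

By Proposition 5.2, at least $\beta n/4$ indices $i'\notin S$ have the form $f_j(i)$ with $i\in S$. For each such $i'$, choose one pair $(i,j)$. It gives two adjacent positions of $z_j$, holding copies of $i$ and $i'$.

If neither index is split, the first of these positions is in lane $0$ and the second is not. The positions in lane $0$ form at most $r$ intervals, so this happens for at most $r$ chosen pairs. Each index occurs in at most $D+1$ chosen pairs. The number of split indices is therefore at least

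$$\frac{\beta n/4-r}{D+1}\ge\gamma n,$$

as required. ∎

## 6 Epilogue

We have determined, up to constant factors, the nondeterministic cost of exchanging a queue for a tape in either direction. We have also determined the cost of placing a stack, two queues, or two tapes on one queue. Three related questions remain open.

i) Lemma 4.2 raises the lower bound for *deterministic* simulation of a stack by a queue to $\Omega(n^{3/2})$. Our matching upper bound is nondeterministic. For general deterministic context-free languages, we do not know where the deterministic cost lies between $n^{3/2}$ and $n^2$.

ii) Simulating two stacks by one queue costs at least $\Omega(t^{3/2})$ and at most $O(t^2)$. What is the right exponent?

iii) The simulations in Lemmas 3.3 and 4.3 guarantee one short accepting path. Can the same bounds be achieved under the strong definition of running time used in [TYL10], which bounds every path?

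## Appendix

This appendix contains the proofs of the two exchange lemmas.

**Proof of Lemma 3.4.** Both paths start on the same cell, so their inner and outer pieces alternate in the same way. After each crossing they have the same state and head position, since these are determined by the crossing sequence.

We maintain the following invariant at the start of each piece. The combined path has the common state and head position. Its cells in $J$ are as in $\rho$, and its other cells are as in $\rho'$. This holds initially.

An inner piece reads and writes only cells of $J$, so it can be executed exactly as in $\rho$. The corresponding piece of $\rho'$ changes nothing outside $J$. Hence both assertions about the cells are preserved. Outer pieces are symmetric. Every piece but the last ends with a crossing, which restores the common state and head position. Executing the last piece gives the stated final configuration. ∎

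**Proof of Lemma 4.6.** Factor the queue contents at the seams of $\rho$ as $u_i=\ell_im_i$. For $i<r$, the string $\ell_i$ is what round $i$ dequeues left of the cut. For $i>0$, it is what round $i-1$ enqueues left of the cut. The definition of a cut makes these descriptions agree. Define $u'_i=\ell'_im'_i$ in the same way for $\rho'$.

We show by induction that the combined path reaches seam $i$ in the common state, with queue contents $\ell_im'_i$. For $i=0$ this holds because $u_0=u'_0$ and $|\ell_0|=|\ell'_0|$.

The left steps of round $i$ of $\rho$ dequeue $\ell_i$ and enqueue $\ell_{i+1}$. They can therefore be executed, and they leave $m'_i\ell_{i+1}$. The states at the cut agree, so the right steps of round $i$ of $\rho'$ can follow. They dequeue $m'_i$ and enqueue $m'_{i+1}$. This leaves $\ell_{i+1}m'_{i+1}$ and the common state at the next seam.

Finally, $u_r=u'_r$ and $|\ell_r|=|\ell'_r|$ give $\ell_rm'_r=u_r$. The remainder of $\rho$ can thus be executed unchanged, and it ends in an accepting state. ∎
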